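# Imaging the Adsorbate Layer of an Atom Chip with Rydberg Spectra from a Single Viewing Direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that absorption images of Rydberg atoms, taken along one direction under electromagnetically induced transparency (EIT), determine the whole adsorbate distribution on an atom chip. No shape is assumed for the patch and no bias fields are applied. The mean and variance of the Stark shift along the line of sight fix any localized dipole layer, together with an unknown uniform background field, up to an overall sign and a mirror reflection. For a finite patch and cloud without background field we also bound the effect of an error $\varepsilon$ in the spectra. If the patch is off center or mirror symmetric, the layer is recovered with error of order $\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)$. Even a complete vector map of the field at a distance from the chip cannot improve on $1/\ln(1/\varepsilon)$. The results are analytical.

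## I. Introduction

Atom chips hold cold atoms within micrometers of solid-state structures [1]. Atoms lost from the traps stick to the surface and form a layer of electric dipoles [2]. Its field shifts Rydberg levels strongly, and inhomogeneous surface fields remain an obstacle to coupling these levels to on-chip resonators [3]. Removing or compensating the layer is much easier if one knows where it is.

Tauschinsky *et al.* [4] mapped the Stark shift above a gold-coated chip by EIT imaging, and explained its height dependence by a Gaussian patch with two fitted parameters. Later studies used an exponential field profile with a uniform residual [5], a Gaussian patch [6], or two Gaussians with a laser-desorbed hole [7]. More information about the field has been gained by extending the measurement. Thiele *et al.* obtained field vectors from Stark maps in several applied fields, in a translation-invariant geometry [8]. Light sheets remove the line-of-sight integral [9], and sublevel line strengths reveal the field orientation [10]. An ordinary absorption image loses both the direction of the field and its dependence on depth. To our knowledge, it has not been established whether such images identify the layer at all.

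In this paper we prove that they do. The two-parameter fit of Ref. [4] is replaced by a determination of an arbitrary two-dimensional layer, and hence of the three-dimensional vector field, from the same kind of images. The missing depth information is contained in the inhomogeneous broadening of the resonance. We then derive error bounds and a nearly matching limit on all remote field measurements.

The closest mathematical work is that of Backus on geomagnetism. He showed that the intensity of a potential field throughout a volume determines it up to sign, whereas the intensity on a surface need not [11]. We borrow his factorization of a difference of squared fields and the comparison of leading multipoles. Moments of line profiles are also used in histogram tomography, with many viewing directions [12], and far-field expansions give net magnetic moments from linear field data [13]. Our data are nonlinear, integrated over depth, and taken from one direction.

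## II. Electromagnetically Induced Transparency

The chip surface is the plane $z=0$. The probe travels along $y$, and the camera resolves $(x,z)$. We take the atomic density to be a function of $(x,z)$ times a known normalized profile $w(y)$. The profile is even, with variance $\sigma^2>0$ and finite moments of all orders, as for a Gaussian cloud. Averages over $w$ are written $\langle\cdot\rangle$.

For a Rydberg $s$ state the shift is $\Delta_c=\alpha F$, where $F=|\mathbf E|^2$ and $\alpha\ne0$ is known. We assume a weak probe, stationary noninteracting atoms, and ideal imaging. The optical density, divided by its resonant value without the coupling laser, is then [4,14]

$$A(x,z,\Delta_p)=\mathrm{Re}\langle\mathcal L\rangle,\qquad \mathcal L=\frac{\Gamma_p}{\Gamma_p+\zeta+\dfrac{\Omega_c^2}{\Gamma_c+\zeta+2i\Delta_c}},\tag{1}$$

with $\zeta=2i\Delta_p$. The decay rates $\Gamma_p,\Gamma_c$ and the Rabi frequency $\Omega_c$ are known positive constants.

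Setting $Z=\Gamma_c+\zeta+\Omega_c^2/(\Gamma_p+\zeta)$, we have

$$\mathcal L=\frac{\Gamma_p}{\Gamma_p+\zeta}-\frac{\Gamma_p\Omega_c^2}{(\Gamma_p+\zeta)^2(Z+2i\Delta_c)}.$$

Expansion at large detuning gives

$$A-A_0=\Gamma_p\Omega_c^2\left[-\frac{(\Gamma_p+\Gamma_c)\langle\Delta_c\rangle}{8\Delta_p^5}+\frac{(2\Gamma_p+3\Gamma_c)\langle\Delta_c^2\rangle}{16\Delta_p^6}+O(\Delta_p^{-7})\right],\tag{2}$$

where $A_0$ is the field-free spectrum.

The denominator in Eq. (1) has real part at least $\Gamma_p$, and $\Delta_c$ is bounded along each line of sight. Hence $A$ is analytic in $\Delta_p$ on the real axis, including infinity. Any interval of detunings therefore determines the two images

$$S(x,z)=\langle F\rangle,\qquad V(x,z)=\langle F^2\rangle-\langle F\rangle^2 .\tag{3}$$

These are true moments, rather than the parameters of a single-line fit. We use nothing else from the spectra.

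## III. The Surface Layer

We describe the dipoles by a finite signed measure $\mu$ on the surface, with $1/4\pi\epsilon_0$ and any image factor absorbed. The potential is

$$\phi=u+\boldsymbol\beta\cdot\mathbf r,\qquad u(\mathbf r)=\int\frac{z\,d\mu(\mathbf s)}{|\mathbf r-\mathbf s|^3},\tag{4}$$

where $-\boldsymbol\beta$ is a uniform background field. We call the layer *localized* if $\int e^{\kappa|\mathbf s|}d|\mu|<\infty$ for some $\kappa>0$. Its total dipole moment is $P=\int d\mu$, and its centroid is $(\bar x,\bar y)$. The multipoles are

$$u_m=\frac1{(m-1)!}\int(-\mathbf s\cdot\nabla)^{m-1}\frac{z}{r^3}\,d\mu(\mathbf s),\qquad m\ge1 .\tag{5}$$

Each $u_m$ is homogeneous of degree $-m-1$, and $r^{2m+1}u_m$ is a harmonic polynomial of degree $m$, odd in $z$.

In the image plane we write $(x,z)=\rho(\sin\theta,\cos\theta)$, $t=1/\rho$ and $\mathbf n=(\sin\theta,0,\cos\theta)$. With $\mathbf K=\nabla(z/r^3)$,

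$$\nabla u=t^3\!\int\mathbf K\big(\mathbf n+t(y\hat{\mathbf y}-\mathbf s)\big)\,d\mu\;\simeq\sum_{m\ge1,\;j\ge0}t^{m+2+j}\,\frac{y^j}{j!}\,\partial_y^j\nabla u_m(\mathbf n).\tag{6}$$

For $|\theta|<\pi/2$, all derivatives of $\mathbf K$ are bounded on the plane $z=\cos\theta$. Since $\mu$ and $w$ have all moments, $S$ and $V$ are smooth in $t$ at $t=0$. Their Taylor coefficients follow by multiplying and averaging Eq. (6) term by term, whether or not the series converges.

The images are also real analytic for $z>0$. Indeed, the integrand of $\nabla u$ is holomorphic and bounded for slightly complex $(x,z)$, uniformly in real $y$ and $\mathbf s$. Any open window of pixels thus determines all the Taylor coefficients.

We need four properties of multipoles. Let $g$ be the potential of any localized layer $\nu$. On the plane $y=0$, write

$$g_m=\rho^{-m-1}T_m(\theta),\qquad \partial_yg_m=\rho^{-m-2}U_m(\theta),\qquad \lambda_m=\|T_m\|+\|U_m\|.$$

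Here $T_m$ and $U_m$ are trigonometric polynomials of degree at most $m$, and $\|\cdot\|$ is the maximum over $\theta$. They describe the parts of $g_m$ that are even and odd in $y$, respectively. Both are odd in $z$, so they vanish at $\theta=\pm\pi/2$ and attain their maximum modulus in $|\theta|\le\pi/2$.

First, on $y=0$ we have $z/r^3=\cos\theta/\rho^2$, $K_y=0$ and $\partial_y\mathbf K=-3\rho^{-4}\cos\theta\,\hat{\mathbf y}$. Direct differentiation gives

$$\mathbf K\cdot\nabla g_m=t^{m+5}L_{2m+2}T_m,\qquad \partial_y(\mathbf K\cdot\nabla g_m)=t^{m+6}L_{2m+1}U_m,\tag{7}$$

where $L_NT=N\cos\theta\,T-\sin\theta\,dT/d\theta$.

Second, $L_N$ can be inverted without loss. If $T(\pm\pi/2)=0$, then for $0<\theta<\pi/2$

$$T(\theta)=\int_\theta^{\pi/2}\frac{\sin^N\theta}{\sin^{N+1}\theta'}\,(L_NT)(\theta')\,d\theta' .\tag{8}$$

For $N\ge1$ the kernel is at most $\sin\theta/\sin^2\theta'$, whose integral is $\cos\theta$. Negative $\theta$ is treated in the same way, so

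$$\|T_m\|\le\|L_{2m+2}T_m\|,\qquad \|U_m\|\le\|L_{2m+1}U_m\|.\tag{9}$$

Third, $\lambda_m$ controls all derivatives. Bernstein's inequality states that $\|dT/d\theta\|\le n\|T\|$ if $T$ has degree at most $n$. Thus $\partial_x$ and $\partial_z$ map $\rho^{-n}T$ to a function of the same type with $n$ raised by one, and increase the norm by at most a factor $2n$. Laplace's equation replaces $\partial_y^2$ by $-\partial_x^2-\partial_z^2$. With an absolute constant $C$,

$$|\partial_y^j\nabla g_m(\mathbf n)|\le[C(m+j)]^{j+1}\lambda_m .\tag{10}$$

Fourth, $\lambda_m$ controls the moments of the layer. The polynomial $\Pi=r^{2m+1}g_m$ has Cauchy data $\rho^mT_m$ and $\rho^{m-1}U_m$ on $y=0$. Each planar Laplacian multiplies the norm by at most $2m^2$, so $|\partial_y^j\Pi|\le(2m)^j\lambda_m$ for $y=0$, $\rho\le1$. Summing the Taylor series in $y$ gives $|g_m|\le e^{2m}\lambda_mr^{-m-1}$.

For $m\ge2$, the Fourier transform of $g_m$ in the plane $z=1$ is therefore at most $2\pi e^{2m}\lambda_m$ in modulus. By Eq. (5) this transform equals $2\pi e^{-|\mathbf k|}\int(-i\mathbf k\cdot\mathbf s)^{m-1}d\nu/(m-1)!$. Hence

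$$\frac1{(m-1)!}\left|\int(\mathbf k\cdot\mathbf s)^{m-1}d\nu\right|\le e^{2m+1}\lambda_m\qquad(|\mathbf k|=1).\tag{11}$$

This also holds for $m=1$, where $\lambda_1=|\int d\nu|$. The Fourier transform $\hat\nu$ of a localized layer is real analytic. If all $\lambda_m$ vanish, it follows that $\nu=0$.

## IV. Identification of the Layer

**Result 1.** *Let $\phi$ and $\phi'$ have the form (4), with localized layers, arbitrary uniform backgrounds and $P\ne0$. Suppose their spectra agree on a nonempty open set of pixels and an interval of probe detunings. Then*

$$\phi'(x,y,z)=\pm\,\phi(x,\pm y,z),$$

*where the two signs are independent.*

Both ambiguities leave the spectra unchanged, so neither can be removed. For adsorbates the overall sign is fixed by the known dipole orientation. Some localization is necessary, since an infinite grating $1+\cos(kx+\chi)$ gives the same $F$ for every $\chi$.

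To prove the result, put $g=u-u'$. By Secs. II and III the series for $S$ and $V$ agree with those for $S'$ and $V'$. We use the identities

$$F-F'=\nabla(\phi+\phi')\cdot\nabla(\phi-\phi'),\qquad V-V'=\mathrm{Cov}(F+F',F-F'),\tag{12}$$

where the covariance is taken over $w$.

We say that a formal sum of homogeneous functions has *order* $n$ if its leading term $G$ has degree $-n$. Its $y$-dependent part is then $O(t^{n+1})$, and is $O(t^{n+2})$ if the sum is even in $y$. If the sum is odd in $y$, it equals $y\,t^{n+1}\partial_yG(\mathbf n)+O(t^{n+2})$.

*Leading terms.* Equation (6) gives

$$S=|\boldsymbol\beta|^2+2P\big[\beta_z(1-3\cos^2\theta)-3\beta_x\sin\theta\cos\theta\big]t^3+\dots,$$

$$V=36\,\sigma^2P^2\beta_y^2\cos^2\theta\;t^8+\dots$$

The data thus fix $|\boldsymbol\beta|$, $P\beta_x$, $P\beta_z$ and $|P\beta_y|$. If $\boldsymbol\beta\neq0$, they also fix $|P|$.

If $\boldsymbol\beta=0$, we use $|\mathbf K|^2=(r^2+3z^2)/r^8$. The terms of $F$ of orders 6 and 7 are $P^2(1-\bar x\partial_x-\bar y\partial_y)|\mathbf K|^2$, and $\partial_y^2|\mathbf K|^2=-6(1+4\cos^2\theta)t^8$ on $y=0$. This gives

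$$S=P^2t^6\big[1+3\cos^2\theta+6\bar x\sin\theta\,(1+4\cos^2\theta)\,t+\dots\big],\tag{13}$$

$$F-\langle F\rangle=6P^2(1+4\cos^2\theta)\big[\bar y\,y-\tfrac12(y^2-\sigma^2)\big]t^8+\dots\tag{14}$$

Again $|P|$ is fixed. After changing the sign of $\phi'$ and reflecting it if necessary, we may assume $P'=P$ and $\boldsymbol\beta'=\boldsymbol\beta$.

*Background with $\beta_y\ne0$.* Suppose $g_m$ is the first nonzero multipole of $g$. The leading term of $F-F'$ is $2G$, where $G=\boldsymbol\beta\cdot\nabla g_m$ is harmonic. Equality of the means forces $G=0$ on $y=0$. The coefficient of $t^{m+7}$ in $V-V'$ is $-24\sigma^2P\beta_y\cos\theta\,\partial_yG(\mathbf n)$, so $\partial_yG=0$ there as well.

A harmonic function with zero Cauchy data vanishes, so $G\equiv0$. Then $g_m$ is constant along $\boldsymbol\beta$ and decays at infinity. Hence $g_m=0$, a contradiction.

*Background with $\beta_y=0$, or no background.* Split $\phi=a+b$ into parts even and odd in $y$, and set $a_\pm=a\pm a'$ and $b_\pm=b\pm b'$. Let $a_0$ be the leading term of $a_+$. It is either $2\boldsymbol\beta\cdot\mathbf r$ or $2Pz/r^3$, so $\nabla a_0$ has order $d=0$ or $d=3$.

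Two facts hold for every nonzero multipole $G$:

- If $G$ is even in $y$, then $\nabla a_0\cdot\nabla G$ does not vanish identically on $y=0$.
- If $G$ is odd in $y$, then $\partial_y(\nabla a_0\cdot\nabla G)$ does not vanish identically on $y=0$.

For $d=3$ they follow from Eqs. (7) and (9). For $d=0$ they follow from the Cauchy-data argument above, because parity supplies the second vanishing condition.

The even and odd parts of $F$ are $F_e=|\nabla a|^2+|\nabla b|^2$ and $F_o=2\nabla a\cdot\nabla b$. Since $w$ is even,

$$\begin{aligned}
F_e-F_e'&=\nabla a_+\!\cdot\nabla a_-+\nabla b_+\!\cdot\nabla b_-,\\
F_o\pm F_o'&=\nabla a_+\!\cdot\nabla b_\pm+\nabla a_-\!\cdot\nabla b_\mp,\\
S-S'&=\langle F_e-F_e'\rangle,\\
V-V'&=\mathrm{Cov}(F_e+F_e',F_e-F_e')+\langle(F_o+F_o')(F_o-F_o')\rangle .
\end{aligned}\tag{15}$$

Suppose both $b_+$ and $b_-$ are nonzero, and let their gradients have orders $p_+$ and $p_-$. These are at least 4, because an odd layer has no net moment. Put $p=p_++p_-$.

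By the first fact, $S=S'$ requires $\nabla a_-$ to have order at least $p-d$. Hence $F_e-F_e'$ has order at least $p$, and its $y$-dependent part is $O(t^{p+2})$. The $y$-dependent part of $F_e+F_e'$ is $O(t^{d+5})$. The covariance in the last line of Eq. (15) is therefore $O(t^{p+d+7})$.

The term $\nabla a_-\cdot\nabla b_\mp$ has order at least $p_\pm+2p_\mp-d$, which exceeds $d+p_\pm$. By the second fact,

$$F_o\pm F_o'=y\,t^{d+p_\pm+1}Y_\pm(\theta)+O(t^{d+p_\pm+2}),$$

with nonzero trigonometric polynomials $Y_\pm$. Since $2d+2<d+7$, the leading term of $V-V'$ is $\sigma^2Y_+Y_-\,t^{p+2d+2}$. This is nonzero, contradicting $V=V'$.

Thus $b'=\pm b$. The equation for the mean becomes $\langle\nabla a_+\cdot\nabla a_-\rangle=0$, and the first fact gives $a_-=0$. This completes the proof.

## V. Effects of Measurement Error

We now take $\boldsymbol\beta=0$ and a patch and cloud of finite extent. We choose the unit of length so that $w$ is supported in $|y|\le1$ and the layers in $|\mathbf s|\le1$. Let $\mathcal K$ be the class of nonnegative layers in this disk with $0<P_0\le P\le P_1$. We compare layers by

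$$D(\mu,\mu')=\sup\left\{\int\psi\,d(\mu-\mu'):\ |\psi|\le1,\ \mathrm{Lip}\,\psi\le1\right\}.$$

Fix a height $h>0$, a nonempty open window of pixels in $z\ge h$, and an interval of detunings. Positive constants $C,c,\gamma$ may change from line to line. They depend only on these choices, $P_0$, $P_1$, $w$ and the optical parameters.

**Result 2.** *Let the spectra of $\mu,\mu'\in\mathcal K$ differ by at most $\varepsilon\le e^{-3}$ on this window and interval, and put $\Lambda=\ln(1/\varepsilon)$. Then $|P-P'|\le C\varepsilon^\gamma$. After reflecting $\mu'$ if necessary,*

$$D(\mu,\mu')\le\frac{C}{M_\varepsilon},\qquad\sup_{z\ge h}|\mathbf E-\mathbf E'|\le Ce^{-cM_\varepsilon},\tag{16}$$

*where*

- *(a) $M_\varepsilon=\Lambda/\ln(\Lambda/\eta)$ if the centroid of $\mu$ satisfies $|\bar y|\ge\eta$, with $0<\eta\le1$;*
- *(b) $M_\varepsilon=\Lambda/\ln\Lambda$ if both layers are even in $y$;*
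- *(c) $M_\varepsilon=\sqrt\Lambda$ without either assumption.*

The bound applies to every layer in $\mathcal K$ that fits the data, however it was found. The offset in case (a) can be arranged by displacing the cloud along the probe, and it enters only logarithmically.

We will show that $g=u-u'$ satisfies

$$\lambda_m\le(eM)^{-M}\quad\text{for all }m\le M,\tag{17}$$

for an integer $M\ge cM_\varepsilon$, and then deduce Eq. (16). We may assume $M_\varepsilon$ is large, since otherwise Eq. (16) is trivial.

*From spectra to series.* We use the following standard consequence of the two-constants theorem [15], obtained by applying it in each variable along a chain of polydisks. Suppose a holomorphic function is bounded by 1 on a connected complex domain, and by $\varepsilon$ on a nonempty open set of real points. Then it is bounded by $\varepsilon^\gamma$ on each compact subset, with $\gamma>0$ depending only on the three sets.

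For pixels in the window, $A$ is holomorphic and uniformly bounded in a fixed neighborhood of the extended real $\Delta_p$ axis. Continuing to infinity and applying Cauchy's estimate to Eq. (2), we find $|S-S'|+|V-V'|\le C\varepsilon^\gamma$ on the window.

Next consider the argument $\mathbf v$ of $\mathbf K$ in Eq. (6). It satisfies $\mathbf v\cdot\mathbf v=1$ at $t=0$, and $\mathbf v\cdot\mathbf v\ge\cos^2\theta$ for real $t,\theta$. So $S$ and $V$ are holomorphic and uniformly bounded near a connected compact set that joins the window to $\{t=0\}$. A second continuation gives

$$|S-S'|+|V-V'|\le C\varepsilon^\gamma\qquad(|t|\le t_0,\ \theta\text{ real}),\tag{18}$$

where $t$ is complex and $t_0>0$ is fixed. The coefficients of $t^n$ thus differ by at most $C^n\varepsilon^\gamma$.

Cauchy's estimate also bounds the coefficients of $t^n$ in $\nabla u$ and $F$ by $C^n$, for $|y|\le1$. Applied to the factor $t$ multiplying $\mathbf s$ in Eq. (6), it gives $|\nabla u_m|\le C^m|t|^{m+2}$ for small $|t|$, and $\lambda_m\le C^m$.

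*Off-center and symmetric layers.* Put $Q=\nabla(u+u')\cdot\nabla g$ and $H=F+F'-\langle F+F'\rangle$. Then $S-S'=\langle Q\rangle$ and $V-V'=\langle HQ\rangle$.

The multipole $g_l$ contributes to the coefficient of $t^n$ in $Q$ only if $n\ge l+5$. Its contribution involves $\partial_y^j\nabla g_l$ with $j\le n-l-5$. By Eq. (10) it is at most $(Cn)^{n-l-4}\lambda_l$. Writing $[\cdot]_n$ for the coefficient of $t^n$, Eq. (7) gives

$$[S-S']_{m+5}=(P+P')\,L_{2m+2}T_m+R_m,\tag{19}$$

$$[V-V']_{m+14}=6\sigma^2(1+4\cos^2\theta)(P^2\bar y+P'^2\bar y')(P+P')\,L_{2m+1}U_m+\tilde R_m,\tag{20}$$

with

$$|R_m|+|\tilde R_m|\le\sum_{l<m}(Cm)^{3(m-l)}\lambda_l .$$

To obtain Eq. (20), note that $H$ starts at $t^8$, by Eq. (14), and has zero mean. Terms of $Q$ that are independent of $y$ therefore drop out. Among the multipoles with $l\ge m$, the only surviving term is $y\,t^{m+6}(P+P')L_{2m+1}U_m$. Each multipole with $l<m$ contributes at most $(Cm)^{m-l+2}\lambda_l$.

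For $m=1$, Eq. (19) gives $|P-P'|\le C\varepsilon^\gamma$ in all cases.

In case (a), reflect $\mu'$ so that $\bar y\bar y'\ge0$. The prefactor in Eq. (20) then has modulus at least $c\eta$. By Eq. (9), for $m\le M$,

$$\lambda_m\le B^m\varepsilon^\gamma+\sum_{l<m}B^{m-l}\lambda_l,\qquad B=CM^3/\eta .$$

Induction gives $\lambda_m\le(2B)^m\varepsilon^\gamma$. Equation (17) follows with $M=\lfloor c\Lambda/\ln(\Lambda/\eta)\rfloor$ for small enough $c$.

In case (b), $U_m=0$. Equation (19) alone gives the same recursion with $\eta=1$, so the shift image suffices.

*General layers.* For case (c) we make the argument of Sec. IV quantitative. Let $\tau=e^{-c_1M}$, where $c_1$ is a large constant, and put $\delta=\varepsilon^\gamma+\tau^M$. Let $\|\cdot\|_\tau$ be the maximum over $|t|=\tau$, real $\theta$ and $|y|\le1$. In this step, $\lesssim$ and $O(\cdot)$ allow factors $C^M$, with $C$ independent of $c_1$.

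Truncate $a_-$ and $b_\pm$ after multipole $M$. This changes Eq. (15) by $O(\tau^M)$. For each truncated potential $f$, define

$$\{f\}=\sum_{m\le M}\lambda_m(f)\,\tau^{m+2}.$$

Equation (10) gives $\|\partial_y^j\nabla f\|_\tau\lesssim\tau^j\{f\}$ for $j\le3$. Also $\{b_\pm\}\lesssim\tau^4$ and $\nabla a_+=(P+P')\mathbf K+O(\tau^4)$.

Let $X_\pm$ be $\partial_y(\mathbf K\cdot\nabla b_\pm)$ evaluated at $y=0$. Equations (7) and (9), with Cauchy's estimate in $t$, give

$$\tau^3\{a_-\}\lesssim\big\|(\mathbf K\cdot\nabla a_-)_{y=0}\big\|_\tau,\qquad \tau^4\{b_\pm\}\lesssim\|X_\pm\|_\tau .$$

The equation for the mean then yields $\tau^3\{a_-\}\lesssim\delta+\{b_+\}\{b_-\}+\tau^4\{a_-\}$. For large $c_1$ the last term can be absorbed on the left, so

$$\tau^3\{a_-\}\lesssim\delta+\{b_+\}\{b_-\}.\tag{21}$$

The $y$-dependent part of $F_e-F_e'$ is consequently $O(\delta+\tau^2\{b_+\}\{b_-\})$, and that of $F_e+F_e'$ is $O(\tau^8)$. The covariance in Eq. (15) is thus $O(\delta+\tau^{10}\{b_+\}\{b_-\})$.

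The odd function $\nabla a_-\cdot\nabla b_\mp$ is $O(\tau\{a_-\}\{b_\mp\})$. By Eq. (21) and $\{b_\mp\}\lesssim\tau^4$, this is $O(\delta+\tau^6\{b_\pm\})$. Hence

$$F_o\pm F_o'=(P+P')\,yX_\pm+O(\delta+\tau^5\{b_\pm\}),$$

and the equation for the variance gives

$$\|X_+X_-\|_\tau\lesssim\delta+\tau^9\{b_+\}\{b_-\}.$$

We now use Mahler's inequality [16]. For two polynomials in two variables, of degree at most $n$ in each variable, the product of their maxima on the unit torus is at most $16^n$ times the maximum of their product. The functions $e^{iM\theta}X_\pm$ are polynomials of degree at most $2M+6$ in $t/\tau$ and $e^{i\theta}$. Therefore $\tau^8\{b_+\}\{b_-\}\lesssim\|X_+X_-\|_\tau$. Absorbing the $\tau^9$ term leaves

$$\{b_+\}\{b_-\}\lesssim\tau^{-8}\delta .$$

Choose the largest $M$ with $\tau^M\ge\varepsilon^\gamma$, so that $M\ge c\sqrt\Lambda$ and $\delta\le2\tau^M$. Reflect $\mu'$ so that $\{b_-\}\le\{b_+\}$. Then $\{b_-\}\lesssim\tau^{M/2-4}$, and Eq. (21) gives $\{a_-\}\lesssim\tau^{M-11}$. For $M\ge48$ and $m\le M/4$ we obtain $\lambda_m\le C^Me^{-c_1M^2/8}$. For large $M$ this implies Eq. (17), with $\lfloor M/4\rfloor$ in place of $M$.

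*From multipoles to the layer.* Let $\nu=\mu-\mu'$ and $k_0=M/e^2$. Taylor's formula and Eqs. (11) and (17) give, for $|\mathbf k|\le k_0$,

$$|\hat\nu(\mathbf k)|\le\sum_{m\le M}k_0^{m-1}e^{2m+1}\lambda_m+\frac{2P_1k_0^M}{M!}\le Ce^{-M}.$$

Multiply a test function $\psi$ by a fixed smooth cutoff equal to one on the unit disk. Then convolve it with a Schwartz kernel of unit integral, rescaled so that its transform is supported in $|\mathbf k|\le k_0$. The convolution changes the function by at most $C/k_0$. Parseval's formula gives $D\le C/k_0+Ck_0^2e^{-M}\le C/M$.

For $z\ge h$ we also have

$$|\nabla g|\le C\int|\mathbf k|\,e^{-|\mathbf k|h}|\hat\nu|\,d^2k\le C\big(e^{-M}+e^{-hk_0/2}\big).$$

This proves Result 2.

The logarithmic rate is unavoidable, as in many elliptic inverse problems [17].

**Result 3.** *For every sufficiently small $\varepsilon$ there are layers $\mu_\pm\in\mathcal K$ whose vector fields and spectra differ by at most $\varepsilon$ throughout $z\ge h$, although $D(\mu_+,\mu_-)\ge c/\Lambda$. The same bound holds if one layer is reflected. The layers can both be chosen with $\bar y=1/2$, or both even in $y$.*

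To see this, place the dipole moment $P_0(1\pm\cos M\vartheta)\,d\vartheta/\pi$ at the point $(\tfrac12\cos\vartheta,\,y_0)$, for $0\le\vartheta\le\pi$. Here $M\ge3$, and $y_0=\tfrac12$ or $0$.

For $z\ge h$, the kernel $\mathbf K(\mathbf r-\mathbf s(\vartheta))$ is even and periodic in $\vartheta$. It is holomorphic and uniformly bounded in a strip $|\mathrm{Im}\,\vartheta|\le c$. The field difference is proportional to its $M$th Fourier coefficient, and is therefore at most $Ce^{-cM}$. The spectra obey the same bound because $|\partial\mathcal L/\partial\Delta_c|\le2\Omega_c^2/(\Gamma_p\Gamma_c^2)$.

Now define a test function of $x=\tfrac12\cos\vartheta$ alone by

$$\psi=\frac{\cos M\vartheta}{4M}-\frac{\cos(M-2)\vartheta}{4(M-2)},$$

continued as a constant for $|x|>\tfrac12$. Its slope is $\cos(M-1)\vartheta$, so it is admissible. It gives $D\ge P_0/4M$ and is unaffected by reflection in $y$. Taking $M=\lceil C\Lambda\rceil$ proves the result.

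## VI. Conclusion

EIT images from a single direction identify the adsorbate layer on an atom chip without a model for its shape. The shift and broadening images determine the layer and all three field components, up to sign and mirror reflection, even in an unknown uniform background. For a finite patch with a fixed offset from the cloud, the worst-case error is within a factor of order $\ln\ln(1/\varepsilon)$ of the best possible with a complete vector map. The total dipole moment, which measures the number of adatoms, is recovered with an error bounded by a power of $\varepsilon$.

These statements concern the ideal imaging model of Sec. II and have not been tested on measured spectra. The error bounds assume finite extent and no background field, and we have not evaluated their constants. Fine surface detail will remain hard to recover by any remote method, as Result 3 shows. We have not determined whether the double logarithm can be removed, or the square root in case (c) improved.

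For future experiments, the analysis suggests using an $s$ state, retaining the full line shape at every pixel, and displacing the cloud along the probe. With such an offset, Eqs. (8), (19) and (20) give the higher multipoles one at a time. This could allow locally cleaned or patterned adsorbate layers [7] to be examined with the imaging system already used to detect the atoms.
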